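\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\KK{{\mathbb K}}
\newcommand\TT{{\mathbb T}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\renewcommand\div{\operatorname{div}}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\cone{\operatorname{cone}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Quot{\operatorname{Quot}}
\newcommand\im{\operatorname{im}}

\begin{document}

\title{On the explicit presentation of varieties with torus action}
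\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hausen, Hische and Wrobel proved that their construction of explicit
$\TT$-varieties yields every Mori dream space with torus action and,
more generally, every $A_2$-maximal $\TT$-variety with finitely
generated Cox ring. We give a short proof, based on expanding elements
of the Cox ring into monomials. It uses no bunched rings, no lifting of
the action and no orbit spaces. It also shows that $A_2$-maximality can
be weakened to the $A_2$-property.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the description of varieties with torus
action by equations in toric varieties. We work over an algebraically
closed field $\KK$ of characteristic zero. A \emph{$\TT$-variety} is a
normal variety $X$ on which a torus $\TT$ acts effectively, and
$\dim(X)-\dim(\TT)$ is its \emph{complexity}.

In complexity zero one has the toric varieties, which are described by
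fans~\cite{Dem} and whose Cox rings are polynomial rings~\cite{Co}. For
rational varieties of complexity one, trinomial relations
appear~\cite{HaSu,HaHe,HaWr}. In any complexity, polyhedral divisors are
available~\cite{AlHa,AlHaSu}, and Hausen and S\"u\ss{} expressed the Cox
ring through that of a quotient~\cite{HaSu}. Hausen, Hische and
Wrobel~\cite{HHW} introduced the \emph{explicit $\TT$-varieties}. These
are subvarieties of toric varieties, obtained by substituting monomials
in disjoint sets of variables into the Cox ring relations of a
variety~$Y$.

An example from the series~\cite[Ex.~7.2]{HHW} shows why such a
substitution is to be expected. Consider
$$
X \ = \ V(x_0y_0^2+x_1y_1^2+x_2y_2^2+x_3y_3^2)
\ \subseteq \ \PP_3\times\PP_3 .
$$
Its Cox ring is its bihomogeneous coordinate ring. The torus $\TT^3$
acts by scaling $x_i$ with $t_i^{-2}$ and $y_i$ with $t_i$ for
$i=1,2,3$. Two monomials of equal bidegree and equal weight differ by a
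Laurent monomial in the elements $f_i=x_iy_i^2$. Hence a polynomial
which is homogeneous for bidegree and weight becomes a polynomial in
$f_0,\ldots,f_3$ once its largest monomial factor is removed. The $f_i$
generate the Cox ring of $Y=\PP_2$. We will see that removing the
largest monomial factor works in general, and that it yields both the
relations of $X$ and the graded factoriality needed for~$Y$.

Recall that a variety has the \emph{$A_2$-property} if each pair of its
points lies in an affine open subset. We prove the following; explicit
$\TT$-varieties are defined in Section~\ref{sec:explicit}.

\begin{theorem}
\label{thm:main}
Let $X$ be a $\TT$-variety with the $A_2$-property such that
$\Gamma(X,\mathcal O^*)=\KK^*$ holds and both $\Cl(X)$ and the Cox ring
$\mathcal R(X)$ are finitely generated. Then $X$ is equivariantly
isomorphic to an explicit $\TT$-variety.
\end{theorem}

Under the additional assumption that $X$ is $A_2$-maximal, this
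is~\cite[Thm.~3.10]{HHW}. It covers in particular the Mori dream
spaces~\cite{HuKe} with effective torus action, which
is~\cite[Thm.~1.1]{HHW}. The classification results for arrangement
varieties obtained in the later sections of~\cite{HHW} are not treated
here.

The proof in~\cite[Sec.~4]{HHW} lifts the action, up to isogeny, to the
total coordinate space and applies a theorem of Bechtold~\cite{Be} on
changing the grading of a factorially graded ring. It gets the ambient
fan from the description of $A_2$-maximal good quotients by bunches of
cones, via Gale duality. It then computes isotropy groups, constructs a
maximal orbit quotient~$Y$ and identifies the Cox ring of $Y$ by the
criteria of~\cite[Sec.~3.4.1]{ADHL}. We replace all of this by two
elementary statements on monomials. Lemma~\ref{lem:support} gives the
fan and the closed embedding, and Lemma~\ref{lem:normalform} gives $Y$
and the relations. Apart from textbook facts, the only inputs are
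Sumihiro's affine covering theorem, the normality of Cox rings and the
correspondence between their homogeneous elements and effective
divisors.

Several ingredients have predecessors. Toric embeddings of
$A_2$-varieties go back to W\l odarczyk~\cite{Wl}. Embeddings defined by
Cox ring generators are due to Berchtold and Hausen~\cite{BeHa,Ha}, and
their existence is known also without maximality;
see~\cite[Sec.~2]{Ha} and~\cite[Rem.~3.2]{HHW}. Thus
Proposition~\ref{prop:embedding} is known in substance, and our way of
separating cones is a direct form of the Gale duality used there.
Sorting the rays by their projections, as in
Construction~\ref{constr:data}, follows~\cite{HHW}. The refined grading
of Lemma~\ref{lem:grading} is a concrete version of the grading by the
equivariant class group~\cite{Br,Ve}. Dividing by canonical sections
until a pullback section remains is an idea from the proof
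of~\cite[Prop.~2.3]{HaSu}, and normal forms like that of
Lemma~\ref{lem:normalform} are familiar for trinomial algebras; see for
instance~\cite{Ra}. Our contribution is to show that these monomial
arguments suffice for the whole theorem.

\tableofcontents

\section{Background on Cox rings and torus actions}
\label{sec:background}

This section collects the facts we use. Varieties are irreducible and
separated, points are closed, and divisors are Weil divisors. For a fan
$\Sigma$, we write $Z_\Sigma$ for its toric variety, $\TT_\Sigma$ for
the acting torus and $Z_\sigma$ for the affine chart of a cone
$\sigma\in\Sigma$. The \emph{generator matrix} of $\Sigma$ has the
primitive generators of the rays as its columns.

Consider an integral domain graded by an abelian group $K$. A nonzero
homogeneous non-unit is \emph{$K$-prime} if it divides a product of two
homogeneous elements only when it divides a factor. The ring is
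\emph{$K$-factorial} if all nonzero homogeneous non-units are products
of $K$-primes.

Now let $X$ be a normal variety with $\Gamma(X,\mathcal O^*)=\KK^*$ and
finitely generated divisor class group $K=\Cl(X)$. Let
$R=\bigoplus_{w\in K}R_w$ be its Cox ring. We call the nonzero
$K$-homogeneous elements of $R$ \emph{sections}.

\begin{proposition}
\label{prop:cox}
See~\cite[Secs.~1.4 and~1.5]{ADHL}.
\begin{enumerate}
\item
The ring $R$ is a normal integral domain.
\item
Each section $g$ has an effective divisor $\div(g)$ on $X$ of class
$\deg(g)$. All effective divisors arise in this way, and
$\div(gh)=\div(g)+\div(h)$.
\item
The fractions of homogeneous elements of equal degree form the field
$\KK(X)$, and $\div(g/h)=\div(g)-\div(h)$ holds for sections of equal
degree.
\item
For any sections $g,h$ and $D=\div(g)-\div(h)$, multiplication by $g/h$
is an isomorphism $\Gamma(X,\mathcal O(D))\to R_{[D]}$.
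\end{enumerate}
\end{proposition}

\begin{remark}
\label{rem:cox}
Two sections with the same divisor differ by an invertible function,
hence by a scalar. Therefore a section $g$ divides a section $h$ exactly
when $\div(g)\le\div(h)$. It follows that the homogeneous units of $R$
are constant and that the $K$-primes are the sections of prime divisors.

Write $X_g$ for the complement of the support of $\div(g)$. By~(iv), for
every $\varphi\in\mathcal O(X_g)$ we have $\varphi g^k\in R$ for large
$k$. The complement of a non-empty affine open subset of $X$ is a union
of prime divisors~\cite[Cor.~21.12.7]{EGA}. So every such subset is of
the form~$X_g$.
\end{remark}

Suppose in addition that $X$ is a $\TT$-variety. Sumihiro's
theorem~\cite{Su} says that $X$ is covered by invariant affine open
subsets. As $\TT$ is connected, the components of an invariant divisor
are invariant. An \emph{eigenfunction} is a $\varphi\in\KK(X)^*$ with
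$\varphi(\theta\cdot x)=\chi(\theta)\varphi(x)$ for all $\theta\in\TT$,
where $\chi$ is a character, the \emph{weight} of~$\varphi$. We include
the proof of two standard facts.

\begin{lemma}
\label{lem:eigen}
In this setting, the following statements hold.
\begin{enumerate}
\item
The eigenfunctions are the $\varphi\in\KK(X)^*$ with invariant divisor.
\item
Each $R_w$ is spanned by sections with invariant divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
Eigenfunctions clearly have invariant divisors. If $\div(\varphi)$ is
invariant, then $x\mapsto\varphi(\theta\cdot x)/\varphi(x)$ has divisor
zero and so is a constant $\chi(\theta)$. The map $\chi$ is
multiplicative, and evaluating at a point outside the support of
$\div(\varphi)$ shows that it is regular. This proves~(i).

For~(ii), take a non-empty invariant affine open $V\subseteq X$. As the
action is effective, the weights of $\mathcal O(V)$ generate the
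character group of~$\TT$. After inverting finitely many eigenfunctions,
we thus have $V\cong\TT\times V'$ equivariantly. The pullback
$\Cl(V')\to\Cl(V)$ is onto~\cite[Props.~II.6.5, II.6.6]{Har}, and
$X\setminus V$ is invariant. Hence $w$ is the class of an invariant
divisor $D$. The space $\Gamma(X,\mathcal O(D))$ is a $\TT$-submodule of
the regular functions on the complement of the support of~$D$, so it is
spanned by eigenfunctions $\varphi$. The corresponding sections in $R_w$
have the invariant divisors $\div(\varphi)+D$.
\end{proof}

\section{Explicit $\TT$-varieties}
\label{sec:explicit}

We first recall the definitions from~\cite[Constrs.~2.8, 3.5 and
Def.~3.8]{HHW}. Then we state how their input data are read off from a
given $\TT$-variety. The proofs follow in Section~\ref{sec:proofs}. For
an integral matrix $C$ with $p$ columns, we write $C^*$ for its
transpose and set $K_C:=\ZZ^p/\im(C^*)$.

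\begin{construction}
\label{constr:Y}
Let $B=[u_0,\ldots,u_r]$ be the generator matrix of a fan $\Delta$ in
$\ZZ^t$, assumed to be of rank $t$, and let $w_i\in K_B$ be the class of
$e_i\in\ZZ^{r+1}$. Let $R_Y$ be a $K_B$-graded $\KK$-algebra generated
by $\alpha=(f_0,\ldots,f_r)$, where $\deg(f_i)=w_i$. One requires the
following.
\begin{enumerate}
\item[(a)]
$R_Y$ is a normal integral domain whose homogeneous units are constant.
\item[(b)]
The $f_i$ are pairwise non-associated $K_B$-primes, and $R_Y$ is
$K_B$-factorial.
\item[(c)]
For each $i$, the $w_j$ with $j\ne i$ generate $K_B$, and the
intersection of the cones $\tau_i=\cone(w_j;\ j\ne i)$ has full
dimension in $K_B\otimes\QQ$.
\end{enumerate}
Embed $\bar Y=\Spec R_Y$ into $\KK^{r+1}$ via $\alpha$, and let
$\KK^{r+1}\supseteq\hat Z\to Z_\Delta$ be Cox's quotient presentation.
The image $Y\subseteq Z_\Delta$ of $\bar Y\cap\hat Z$ is a closed
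subvariety, called an \emph{explicit variety}.
\end{construction}

Over $\TT^t$, the quotient presentation is the homomorphism
$\TT^{r+1}\to\TT^t$ defined by~$B$. So the vanishing ideal of
$Y\cap\TT^t$ is the kernel of
\begin{equation}
\label{eq:idealY}
\KK[\ZZ^t]\ \to\ \Quot(R_Y),\qquad \chi^c\ \mapsto\ f^{B^*c}.
\end{equation}
This is all we need to know about $Y$.

\begin{construction}
\label{constr:X}
Let $Y\subseteq Z_\Delta$ be as above. Let $\Sigma$ be a fan in
$\ZZ^{t+s}$ whose generator matrix $P$ has rank $t+s$ and pairwise
different columns of the form
\begin{equation}
\label{eq:columns}
v_{ij}=(l_{ij}u_i,d_{ij}),\quad 0\le i\le r,\ 1\le j\le n_i,
\qquad
v_k=(0,d_k'),\quad 1\le k\le m,
\end{equation}
with integers $n_i,l_{ij}\ge1$ and $m\ge0$. The torus
$\TT=\{1\}\times\TT^s$ acts on
$$
X(\alpha,P,\Sigma)\ :=\ \overline{(Y\cap\TT^t)\times\TT^s}
\ \subseteq\ Z_\Sigma .
$$
Grade $\KK[T_{ij},S_k]$ by $K_P$, using the classes of the basis vectors
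$e_{ij},e_k$ as degrees of the variables. Set
$T_i^{l_i}:=\prod_jT_{ij}^{l_{ij}}$, and abbreviate
$h(T^l):=h(T_0^{l_0},\ldots,T_r^{l_r})$ for a polynomial $h$ in $r+1$
variables. With $K_B$-homogeneous generators $h_1,\ldots,h_q$ of the
ideal of relations of $\alpha$, one obtains the $K_P$-graded algebra
$$
R(\alpha,P)\ :=\ \KK[T_{ij},S_k]\,/\,\langle h_1(T^l),\ldots,h_q(T^l)\rangle .
$$
\end{construction}

\begin{definition}
\label{def:explicit}
One calls $X(\alpha,P,\Sigma)\subseteq Z_\Sigma$ an \emph{explicit
$\TT$-variety} if $R(\alpha,P)$ is reduced, has no homogeneous zero
divisors and only constant homogeneous units, and the $T_{ij}$ are
pairwise non-associated $K_P$-primes in it.
\end{definition}

As in~\cite[Rem.~3.6]{HHW}, the case $t=0$ with empty $\alpha$ is
allowed. Then $Y$ is a point and one obtains toric varieties.

From now on, $X$ is as in Theorem~\ref{thm:main}, with $K=\Cl(X)$ and
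$R=\mathcal R(X)$. For sections $z_1,\ldots,z_N$ generating $R$, the map
$\ZZ^N\to K$, $e_\nu\mapsto\deg(z_\nu)$ is onto by
Proposition~\ref{prop:cox}~(ii). Let $M$ be its kernel, and let
$v_\nu\in M^*=\operatorname{Hom}(M,\ZZ)$ be the $\nu$-th coordinate
function. For $\mu\in M$, the Laurent monomial $z^\mu$ is a rational
function on~$X$.

\begin{proposition}
\label{prop:embedding}
There are pairwise non-associated $K$-prime generators $z_1,\ldots,z_N$
of $R$ with invariant divisors such that the following holds.
\begin{enumerate}
\item
The $v_\nu$ are pairwise different, and they are the primitive ray
generators of a fan $\Sigma$ in $M^*$.
\item
There is a closed embedding $\iota\colon X\to Z_\Sigma$ with
$\iota^*\chi^\mu=z^\mu$ for all $\mu\in M$.
\item
The torus $\TT$ embeds as a subtorus of $\TT_\Sigma$ such that $\iota$
is equivariant.
\end{enumerate}
\end{proposition}

\begin{construction}
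\label{constr:data}
In the setting of Proposition~\ref{prop:embedding}, choose a basis of
$M$ for which $\TT_\Sigma=\TT^t\times\TT^s$ and $\TT=\{1\}\times\TT^s$.
Let $P$ be the matrix having this basis as its rows. Its columns are the
$v_\nu$, and $K_P=\ZZ^N/M=K$.

Project the $v_\nu$ to $\ZZ^t$. Let $\Delta$ consist of the zero cone
and the rays through the nonzero projections, and let
$B=[u_0,\ldots,u_r]$ be its generator matrix. Sorting the columns of $P$
by their projections puts them into the form~\eqref{eq:columns}. Rename
the generators $z_{ij},z_k$ accordingly and set
$$
f_i:=\prod_jz_{ij}^{l_{ij}},\qquad
\alpha:=(f_0,\ldots,f_r),\qquad
R_Y:=\KK[f_0,\ldots,f_r]\subseteq R .
$$
\end{construction}

\begin{proposition}
\label{prop:algebra}
Consider the data of Construction~\ref{constr:data}.
\begin{enumerate}
\item
Setting $\deg(f_i)=w_i$ defines a $K_B$-grading of $R_Y$, and all
requirements of Construction~\ref{constr:Y} are met.
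\item
The assignment $T_{ij}\mapsto z_{ij}$, $S_k\mapsto z_k$ induces an
isomorphism $R(\alpha,P)\to R$ of $K$-graded algebras.
\end{enumerate}
\end{proposition}

The generators $z_\nu$ are allowed to be redundant. This is what makes
$A_2$-maximality unnecessary.

\begin{example}
Let $\KK^*$ act on $X=\PP_2\setminus\{[1,1,0]\}$ by scaling the last
coordinate. The generators $x_0,x_1,x_2$ of the Cox ring only give the
open inclusion $X\subseteq\PP_2$. But $X$ is the union of the affine
sets $X_{x_0-x_1}$ and $X_{x_2}$, and the proof below leads to
$$
(z_{01},z_{11},z_{21},z_1)=(x_0,\,x_1,\,x_0-x_1,\,x_2),
\qquad
P=\left[\begin{array}{rrrr}
-1&1&0&0\\ -1&0&1&0\\ -1&0&0&1
\end{array}\right].
$$
The maximal cones of $\Sigma$ are $\cone(v_{01},v_{11},v_{21})$,
$\cone(v_{01},v_1)$ and $\cone(v_{11},v_1)$. Now $X$ is the closed
subvariety of $Z_\Sigma\subseteq\PP_3$ given by $T_{01}-T_{11}-T_{21}$,
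and $Y$ is a projective line.
\end{example}

\section{Proofs to Section~\ref{sec:explicit}}
\label{sec:proofs}

We prove the two propositions and then combine them. The first task is
to choose the generators.

\begin{lemma}
\label{lem:generators}
There are pairwise non-associated $K$-prime generators $z_1,\ldots,z_N$
of $R$ with invariant divisors such that $X$ is covered by affine sets
$X_g$, where $g$ is a monomial in the $z_\nu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:eigen}~(ii), finitely many sections with invariant
divisor generate~$R$. By Sumihiro's theorem and Remark~\ref{rem:cox}, we
can add finitely many sections $g$ with invariant divisor such that the
$X_g$ are affine and cover $X$. Let $D_1,\ldots,D_N$ be the prime
divisors occurring in the divisors of all these sections, and choose
$z_\nu$ with $\div(z_\nu)=D_\nu$. Up to a scalar, each of the former
sections is a monomial in the $z_\nu$.
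\end{proof}

Fix such generators and set $D_\nu:=\div(z_\nu)$. Every section is a
linear combination of monomials $z^a$ of its degree. For a point
$x\in X$, put
$$
I(x):=\{\nu;\ x\in D_\nu\},\qquad
g_x:=\prod_{\nu\notin I(x)}z_\nu,\qquad
U_x:=X_{g_x}.
$$
Thus $y\in U_x$ means $I(y)\subseteq I(x)$.

\begin{lemma}
\label{lem:support}
Let $g$ be a section such that $X_g$ is affine, and let $x\in X_g$. For
every large $k$, there is a monomial of degree $k\deg(g)$ which involves
exactly the $z_\nu$ with $\nu\notin I(x)$.
\end{lemma}

\begin{proof}
As $X_g$ is affine, some $\varphi\in\mathcal O(X_g)$ vanishes on
$X_g\setminus U_x$ but not at $x$. For large $k$, the product
$\varphi g^k$ is a section whose divisor contains all components of
$\div(g)$. This divisor then contains every $D_\nu$ with
$\nu\notin I(x)$, and it avoids $x$. So $\varphi g^k=g_xh$ holds with a
section $h$ satisfying $x\in X_h$.

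Expand $h=\sum c_az^a$ into monomials of its degree. The functions
$z^a/h$ are regular at $x$ and satisfy $\sum c_az^a/h=1$, so one of them
does not vanish at $x$. That monomial $z^a$ involves no $z_\nu$ with
$\nu\in I(x)$, and $g_xz^a$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embedding}]
We show~(i). Set $\sigma_x:=\cone(v_\nu;\ \nu\in I(x))$. Any two points
$x,y$ lie in a common affine set $X_g$. Apply Lemma~\ref{lem:support} to
$x$ and to $y$ with the same $k$, obtaining monomials $z^a$ and $z^b$.
Then $\mu:=b-a\in M$ satisfies
\begin{equation}
\label{eq:separate}
\langle\mu,v_\nu\rangle\ =\ b_\nu-a_\nu\quad
\begin{cases}
\ >0, & \nu\in I(x)\setminus I(y),\\
\ =0, & \nu\in I(x)\cap I(y),\\
\ <0, & \nu\in I(y)\setminus I(x).
\end{cases}
\end{equation}
Hence $\sigma_x\cap\mu^\perp=\sigma_x\cap\sigma_y=\sigma_y\cap\mu^\perp$
is a face of both cones. Taking $y$ with $I(y)=\emptyset$ shows that
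$\sigma_x$ is pointed. So the $\sigma_x$ and their faces form a fan
$\Sigma$. A general point $x\in D_\nu$ has $I(x)=\{\nu\}$.
Applying~\eqref{eq:separate} to such points shows that the
$\cone(v_\nu)$ are pairwise different rays of $\Sigma$, and clearly
there are no others.

To see that $v_\nu$ is primitive, write a rational function of order one
along $D_\nu$ as $z_\nu g/h$ with sections $g,h$ not divisible by
$z_\nu$. Monomial expansions of $g$ and $h$ contain monomials $z^a$ and
$z^b$ not involving $z_\nu$. Then $v_\nu$ takes the value one on
$e_\nu+a-b\in M$.

We show~(ii). Given $x$, choose a monomial $g$ such that $X_g$ is an
affine neighborhood of $x$. Then $U_x\subseteq X_g$. With $z^a$ from
Lemma~\ref{lem:support}, the set $U_x$ is the non-vanishing locus of
$z^a/g^k\in\mathcal O(X_g)$, and so it is affine. Every regular function
on $U_x$ is a fraction $h/g_x^k$. Expanding $h$ shows that
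$\mathcal O(U_x)$ is the span of the $z^\mu$ with
$\mu\in\sigma_x^\vee\cap M$. Thus $\chi^\mu\mapsto z^\mu$ defines closed
embeddings $U_x\to Z_{\sigma_x}$. They agree outside the $D_\nu$ and
hence glue to a morphism $\iota\colon X\to Z_\Sigma$.

It remains to check $\iota^{-1}(Z_{\sigma_x})=U_x$. Let
$\iota(y)\in Z_{\sigma_x}$. Then $\iota(y)$ lies in
$Z_{\sigma_x}\cap Z_{\sigma_y}=Z_{\sigma_x\cap\sigma_y}$, where the
character $\chi^\mu$ from~\eqref{eq:separate} is invertible. So $y$ is
not in the support of
$\div(z^\mu)=\sum\langle\mu,v_\nu\rangle D_\nu$.
By~\eqref{eq:separate}, this forces $I(y)\subseteq I(x)$.

We show~(iii). By Lemma~\ref{lem:eigen}~(i), each $z^\mu$ is an
eigenfunction. Sending $\mu$ to its weight is dual to a homomorphism
$\TT\to\TT_\Sigma$. With respect to it, $\iota$ is equivariant outside
the $D_\nu$, hence everywhere. The kernel acts trivially on $X$ and
therefore is trivial.
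\end{proof}

We turn to the data of Construction~\ref{constr:data}. Let
$M_0\subseteq M$ be the lattice spanned by the first $t$ rows of $P$. It
consists of the $\mu$ for which $z^\mu$ is $\TT$-invariant. Set
$\tilde K:=\ZZ^N/M_0$, and grade $\KK[T_{ij},S_k]$ by giving each
monomial the class of its exponent vector in $\tilde K$.

\begin{lemma}
\label{lem:grading}
This grading descends to a $\tilde K$-grading of $R$ refining the
$K$-grading. A section is $\tilde K$-homogeneous if and only if its
divisor is invariant.
\end{lemma}

\begin{proof}
Let $R_w\ne0$ and fix a monomial $z^b\in R_w$. Division by $z^b$ embeds
$R_w$ into $\KK(X)$ and turns the monomials of degree $w$ into
eigenfunctions. Two of these have the same weight exactly when their
exponents are congruent modulo $M_0$. Eigenfunctions of different
weights are linearly independent, so the grading descends. A section
$g\in R_w$ is $\tilde K$-homogeneous exactly when $g/z^b$ is an
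eigenfunction. Now apply Lemma~\ref{lem:eigen}~(i).
\end{proof}

Consider the injective homomorphism
$$
\lambda\colon\ZZ^{r+1}\ \to\ \ZZ^N,\qquad
e_i\ \mapsto\ \sum_jl_{ij}e_{ij}.
$$
We have $z^{\lambda(c)}=f^c$, and $\lambda(c)\ge0$ is equivalent to
$c\ge0$. Moreover, $\lambda$ maps the rows of $B$ to the first $t$ rows
of $P$. Hence $B$ has rank $t$, and $\lambda$ identifies $K_B$ with the
subgroup $\im(\lambda)/M_0$ of $\tilde K$.

\begin{lemma}
\label{lem:normalform}
In the $\tilde K$-graded ring $\KK[T_{ij},S_k]$, the following holds.
\begin{enumerate}
\item
A monomial with degree in $K_B$ is a monomial in
$T_0^{l_0},\ldots,T_r^{l_r}$.
\item
Every homogeneous polynomial is the product of a monomial and a
polynomial of the form $h(T^l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(i), the exponent is some $\lambda(c)\ge0$, and so $c\ge0$. In~(ii),
the exponents of a nonzero homogeneous polynomial are of the form
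$b+\lambda(c)$, where $b$ is fixed and $c$ runs through a finite subset
of $\ZZ^{r+1}$. Let $c'$ be the coordinatewise minimum of these~$c$.
Then $a:=b+\lambda(c')$ is the coordinatewise minimum of the exponents,
so $a\ge0$. The exponents are $a+\lambda(c-c')$ with $c-c'\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algebra}]
By Lemma~\ref{lem:normalform}~(i), the algebra $R_Y$ is the sum of the
$\tilde K$-homogeneous components of $R$ with degree in $K_B$. This
gives its grading. In other words, $R_Y$ is the degree zero part of the
domain $R$ for the grading by $\tilde K/K_B$. Consequently,
\begin{equation}
\label{eq:intersection}
R_Y\ =\ R\cap\Quot(R_Y).
\end{equation}
So $R_Y$ is normal. Its homogeneous units are homogeneous units of $R$,
hence constant. This is condition~(a) of Construction~\ref{constr:Y}.

We verify~(b). Let $g\in R_Y$ be nonzero and homogeneous, and suppose
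that $z_\nu$ divides $g$ in $R$. Then $g$ is a linear combination of
monomials with degree in $K_B$, all involving $z_\nu$. By
Lemma~\ref{lem:normalform}~(i), we conclude:
\begin{equation}
\label{eq:divides}
z_\nu\mid g\text{ in }R
\quad\Longrightarrow\quad
z_\nu\text{ is some }z_{ij},\text{ and }f_i\mid g\text{ in }R_Y.
\end{equation}
Thus $f_i$ divides $g$ in $R_Y$ exactly when the $K$-prime $z_{i1}$
divides $g$ in $R$. So the $f_i$ are $K_B$-prime. They are pairwise
non-associated because their divisors differ.

Now let $g$ be a nonzero homogeneous non-unit of $R_Y$. Its divisor is
nonzero, and it is invariant by Lemma~\ref{lem:grading}. Let $p\in R$ be
a section of one of its prime components. If $p$ is associated to some
$z_\nu$, then some $f_i$ divides $g$ by~\eqref{eq:divides}. Otherwise,
no $z_\nu$ divides $p$. As $p$ is $\tilde K$-homogeneous by
Lemma~\ref{lem:grading}, we get $p\in R_Y$ from
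Lemma~\ref{lem:normalform}~(ii). By~\eqref{eq:intersection},
divisibility among elements of $R_Y$ is the same in $R_Y$ as in $R$. So
$p$ is $K_B$-prime and divides $g$ in $R_Y$. In both cases we can split
off a $K_B$-prime factor. Induction on the sum of the multiplicities of
$\div(g)$ shows that $R_Y$ is $K_B$-factorial.

For~(c), we only use that the $u_i$ are primitive and pairwise
different. For each $c\in\ZZ^t$, we have
$\sum_j\langle c,u_j\rangle w_j=0$. Choosing $c$ with
$\langle c,u_i\rangle=1$ shows that the $w_j$ with $j\ne i$ generate
$K_B$. In $K_B\otimes\RR$, the relation holds for all $c\in\RR^t$. With
the Euclidean norm and $c=u_i/\|u_i\|$, it gives
$$
w\ :=\ \sum_j\|u_j\|\,w_j
\ =\ \sum_{j\ne i}
\left(\|u_j\|-\frac{\langle u_i,u_j\rangle}{\|u_i\|}\right)w_j .
$$
The coefficients on the right are positive by the Cauchy--Schwarz
inequality. So $w$ is an interior point of the real cone spanned by
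$\tau_i$, for every $i$. Hence the intersection of the $\tau_i$ has full
dimension, and~(i) is proven.

We show~(ii). The kernel of $\KK[T_{ij},S_k]\to R$ contains
$h_1(T^l),\ldots,h_q(T^l)$, and it is $\tilde K$-homogeneous by
Lemma~\ref{lem:grading}. By Lemma~\ref{lem:normalform}~(ii), a
homogeneous element of the kernel is a monomial times some $h(T^l)$.
Since $R$ is a domain, $h(f_0,\ldots,f_r)=0$ follows. Thus $h$ lies in
$\langle h_1,\ldots,h_q\rangle$, and $h(T^l)$ lies in
$\langle h_1(T^l),\ldots,h_q(T^l)\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:embedding}, we may regard $X$ as a closed
subvariety of $Z_\Sigma$ which meets $\TT_\Sigma$ and on which $\TT$
acts as $\{1\}\times\TT^s$. Proposition~\ref{prop:algebra}~(i) provides
an explicit variety $Y\subseteq Z_\Delta$. Being $\TT$-invariant,
$X\cap\TT_\Sigma$ equals $Y'\times\TT^s$ for a closed subvariety
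$Y'\subseteq\TT^t$. The vanishing ideal of $Y'$ is the kernel of
$$
\KK[\ZZ^t]\ \to\ \KK(X),\qquad
\chi^c\ \mapsto\ z^{P^*(c,0)}\ =\ z^{\lambda(B^*c)}\ =\ f^{B^*c}.
$$
Comparing with~\eqref{eq:idealY}, we get $Y'=Y\cap\TT^t$. Taking
closures gives $X=X(\alpha,P,\Sigma)$. Finally,
Proposition~\ref{prop:algebra}~(ii) identifies $R(\alpha,P)$ with $R$.
This ring is a domain with only constant homogeneous units, and the
$z_{ij}$ are pairwise non-associated $K$-primes in it. So the conditions
of Definition~\ref{def:explicit} hold.
\end{proof}

\begin{remark}
The hypotheses of Theorem~\ref{thm:main} are also necessary. An explicit
$\TT$-variety inherits the $A_2$-property from its ambient toric
variety, and it satisfies the remaining hypotheses
by~\cite[Cor.~3.9]{HHW}. This converse is not used above.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AlHa}
K.~Altmann, J.~Hausen:
\emph{Polyhedral divisors and algebraic torus actions}.
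Math. Ann. 334 (2006), 557--607.

\bibitem{AlHaSu}
K.~Altmann, J.~Hausen, H.~S\"u\ss:
\emph{Gluing affine torus actions via divisorial fans}.
Transform. Groups 13 (2008), 215--242.

\bibitem{ADHL}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface:
\emph{Cox rings}.
Cambridge Stud. Adv. Math. 144, Cambridge University Press, 2015.

\bibitem{Be}
B.~Bechtold:
\emph{Factorially graded rings and Cox rings}.
J. Algebra 369 (2012), 351--359.

\bibitem{BeHa}
F.~Berchtold, J.~Hausen:
\emph{Cox rings and combinatorics}.
Trans. Amer. Math. Soc. 359 (2007), 1205--1252.

\bibitem{Br}
M.~Brion:
\emph{The total coordinate ring of a wonderful variety}.
J. Algebra 313 (2007), 61--99.

\bibitem{Co}
D.~A.~Cox:
\emph{The homogeneous coordinate ring of a toric variety}.
J. Algebraic Geom. 4 (1995), 17--50.

\bibitem{Dem}
M.~Demazure:
\emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}.
Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 507--588.

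\bibitem{EGA}
A.~Grothendieck:
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}.
Publ. Math. IH\'ES 32 (1967).

\bibitem{Har}
R.~Hartshorne:
\emph{Algebraic geometry}.
Grad. Texts in Math. 52, Springer, 1977.

\bibitem{Ha}
J.~Hausen:
\emph{Cox rings and combinatorics II}.
Mosc. Math. J. 8 (2008), 711--757.

\bibitem{HaHe}
J.~Hausen, E.~Herppich:
\emph{Factorially graded rings of complexity one}.
arXiv:1005.4194.

\bibitem{HHW}
J.~Hausen, C.~Hische, M.~Wrobel:
\emph{On torus actions of higher complexity}.
Forum Math. Sigma 7 (2019), e38. Numbering as in arXiv:1802.00417.

\bibitem{HaSu}
J.~Hausen, H.~S\"u\ss:
\emph{The Cox ring of an algebraic variety with torus action}.
Adv. Math. 225 (2010), 977--1012.

\bibitem{HaWr}
J.~Hausen, M.~Wrobel:
\emph{Non-complete rational $T$-varieties of complexity one}.
arXiv:1512.08930.

\bibitem{HuKe}
Y.~Hu, S.~Keel:
\emph{Mori dream spaces and GIT}.
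Michigan Math. J. 48 (2000), 331--348.

\bibitem{Ra}
K.~Rassolov:
\emph{Homogeneous locally nilpotent derivations on trinomial varieties}.
arXiv:2509.08491.

\bibitem{Su}
H.~Sumihiro:
\emph{Equivariant completion}.
J. Math. Kyoto Univ. 14 (1974), 1--28.

\bibitem{Ve}
A.~Vezier:
\emph{Equivariant Cox ring}.
arXiv:2009.08675.

\bibitem{Wl}
J.~W\l odarczyk:
\emph{Embeddings in toric varieties and prevarieties}.
J. Algebraic Geom. 2 (1993), 705--726.

\end{thebibliography}

\end{document}
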